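\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title[Uniform Littlewood counterexamples on vertical lines]
{The uniform Littlewood conjecture fails over every badly approximable number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair $(\xi,\zeta)$ is a counterexample to the uniform Littlewood conjecture
(ULC) if
$$
 \limsup_{Q\to\infty} Q\min_{1\le n\le Q}\|n\xi\|\,\|n\zeta\|>0.
$$
Shulga obtained the lower bound $3/2$ for the Hausdorff dimension of the
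counterexamples with $\xi$ badly approximable.  Neckrasov, Wu and Yang showed
that the set of all counterexamples is hyperplane absolute winning.

We give a short elementary proof of a stronger form of Shulga's theorem.  For
every badly approximable $\xi$, the numbers $\zeta$ for which $(\xi,\zeta)$ is a
counterexample form a set of dimension $1$.  The proof consists of a packing
argument in a cube and an induction on dyadic intervals.
\end{abstract}

\maketitle

\section{Introduction}

For real $x$, let $\|x\|=\min_{a\in\Z}|x-a|$.  Littlewood asked whether
$\liminf_{n\to\infty}n\|n\xi\|\,\|n\zeta\|$ vanishes for all $\xi,\zeta\in\R$.
A uniform version of the question was raised by Bandi, Fregoli and Kleinbock
\cite{BFK}.  It has become known as the uniform Littlewood conjecture (ULC), and
it says that the set
$$
 \cU=\Bigl\{(\xi,\zeta)\in\R^2:
 \limsup_{Q\to\infty} Q\min_{1\le n\le Q}\|n\xi\|\,\|n\zeta\|>0\Bigr\}
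$$
is empty.

Although $\cU$ has measure zero \cite{BFK}, Schleischitz proved that it is
residual \cite{Schleischitz}, and Moshchevitin then found a simple construction
of points of $\cU$ from Fibonacci numbers \cite{Moshchevitin}.  Lower bounds for
the Hausdorff dimension of $\cU$ were obtained independently by Shulga
\cite{Shulga} and by Neckrasov, Wu and Yang \cite{NWY}.

We keep the notation of \cite{Shulga}.  Thus
$\Bad_1=\{\xi:\inf_{n\ge1}n\|n\xi\|>0\}$.  For $A\ge2$, the set $F_A$ consists
of the numbers in $(0,1)$ with no partial quotient larger than $A$, the set
$F_A^\infty\subset\Bad_1$ consists of its irrational elements, and
$\delta_A=\dimH F_A^\infty$.  The main theorem of \cite{Shulga} states that
\begin{equation}\label{eq:shulga}
 \dimH\bigl(\cU\cap(F_A\times\R)\bigr)\ge2\delta_A-\frac12
 \qquad\text{if }\ \delta_A>\frac{\sqrt{21}-1}4,
\end{equation}
and hence that $\dimH(\cU\cap(\Bad_1\times\R))\ge3/2$.  Our aim is a simple proof
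of the following statement, which contains \eqref{eq:shulga} because
$\delta_A\le1$.

\begin{theorem}\label{thm:pairs}
For every $A\ge2$,
$$
 \dimH\bigl(\cU\cap(F_A\times\R)\bigr)\ge1+\delta_A.
$$
Moreover,
$$
 \dimH\bigl(\cU\cap(\Bad_1\times\R)\bigr)=2.
$$
\end{theorem}

We deduce it from a result in which the first coordinate is prescribed.

\begin{theorem}\label{thm:fibre}
For every $\xi\in\Bad_1$,
$$
 \dimH\{\zeta\in\R:(\xi,\zeta)\in\cU\}=1.
$$
\end{theorem}

Let $\cP_A$ and $\cP$ be the projections of $\cU\cap(F_A\times\R)$ and
$\cU\cap(\Bad_1\times\R)$ to the first coordinate.  The second theorem of
\cite{Shulga} computes their dimensions, assuming $\delta_A>3/4$ in the case of
$\cP_A$.  Theorem~\ref{thm:fibre} identifies the sets themselves.

\begin{corollary}\label{cor:projection}
We have $\cP=\Bad_1$, and $\cP_A=F_A^\infty$ for all $A\ge2$.  Hence
$\dimH\cP_A=\delta_A$, and $\cP$ has dimension $1$ in each nonempty open
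interval.
\end{corollary}

The proof of \eqref{eq:shulga} in \cite{Shulga} combines Hensley's count of
fractions with bounded partial quotients, bilinear exponential sums, and a mass
distribution on a planar Cantor set.  Neckrasov, Wu and Yang \cite{NWY} prove
that $\cU$ is hyperplane absolute winning.  They attach rational lines and
heights to rational points, establish a simplex lemma for multiple weights, and
build a strategy for the hyperplane potential game.  Together with the general
theory of such winning sets \cite{BFKRW}, their theorem also yields
Theorem~\ref{thm:pairs}, so what is new in that statement is its proof.  We do
not prove the winning property.  On the other hand, the results of \cite{NWY} on
curves and lines do not cover the lines $\{\xi\}\times\R$, and we have not found
Theorem~\ref{thm:fibre} in the literature.

Our simplification comes from asking for more.  For a sparse sequence of $Q$, we
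arrange that
\begin{equation}\label{eq:stronger}
 \|n\xi\|\,\|n\zeta\|>\frac{c}{\sqrt{nQ}}\qquad(1\le n\le Q),
\end{equation}
although the lower bound $c/Q$ would be enough.  The advantage is that
\eqref{eq:stronger} can be carried through an induction.  The expression
$\sqrt n\,|n\xi-a|\,|n\zeta-b|$ is homogeneous of degree $5/2$ in $(n,a,b)$,
while the number of separated points in a plane grows only with exponent $2$.
This gap lets us treat coplanar lattice points by a trivial packing bound.  The
proof of Theorem~\ref{thm:fibre} quotes no other result.  To deduce the
remaining statements we use two classical theorems of Marstrand and Jarn\'ik,
which are recalled in Section~\ref{sec:pairs}.

The framework of the argument is borrowed from work on the classical conjecture
with an extra logarithmic factor.  Bugeaud and Moshchevitin \cite{BM} fix
$\xi\in\Bad_1$ and delete dyadic intervals of values of $\zeta$, following Peres
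and Schlag \cite{PS}.  Badziahin \cite{Badziahin} also works on a vertical line
and passes to the plane by slicing.  Charging each deletion to an earlier
generation, as in \eqref{eq:recurrence} below, is the mechanism of the Cantor
sets of Badziahin, Pollington and Velani \cite{BPV,BV}.  Auxiliary conditions
that make such an induction close are used, in dynamical form, by Beresnevich,
Nesharim and Yang \cite{BNY}.  The alternative between coplanar and spanning
lattice points is standard in the geometry of numbers, and the device of
bounding a dimension by avoiding a hypothetical cover comes from the theory of
potential games; see \cite{BHNS}.

\section{Lattice points in a box}\label{sec:box}

In Sections~\ref{sec:box}--\ref{sec:construction} we fix $\xi\in\Bad_1$ and
$0<\kappa\le1$ such that
\begin{equation}\label{eq:bad}
 n\|n\xi\|\ge\kappa\qquad(n\ge1).
\end{equation}
Our counting tool says that a box holds few points if a smaller copy of it holds
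none.

\begin{lemma}\label{lem:box}
Let $\zeta\in\R$, $N,X,Y>0$ and $t\ge1$.  Suppose that no integer $m$ satisfies
\begin{equation}\label{eq:small-box}
 1\le m\le N/t,\qquad \|m\xi\|\le X/t,\qquad \|m\zeta\|\le Y/t.
\end{equation}
Then the number $M$ of pairs $(n,b)\in\Z^2$ with
\begin{equation}\label{eq:big-box}
 1\le n\le N,\qquad \|n\xi\|\le X,\qquad |n\zeta-b|\le Y
\end{equation}
is at most $\max\{125\kappa^{-1}NXY,\ 9t^2\}$.
\end{lemma}

\begin{proof}
Suppose first that $Y\ge1$.  By \eqref{eq:bad}, distinct integers $n$ with
$\|n\xi\|\le X$ differ by at least $\kappa/(2X)$.  Since $0$ is such an integer,
at most $2NX/\kappa$ of them lie in $[1,N]$.  Each allows at most $2Y+1\le3Y$
values of $b$, so $M\le6\kappa^{-1}NXY$.

Now let $Y<1$.  The vectors
$$
 v=\Bigl(\frac nN,\ \frac{n\xi-a}X,\ \frac{n\zeta-b}Y\Bigr),
 \qquad (n,a,b)\in\Z^3,
$$
form a lattice $\Lambda$ of covolume $1/(NXY)$.  For each pair in
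\eqref{eq:big-box}, take $a$ to be an integer nearest to $n\xi$.  This gives $M$
vectors in $\Lambda\cap[-1,1]^3$.  Any two of them, coming from $(n,b)$ and
$(n',b')$, are more than $1/t$ apart in the supremum norm.  Indeed, if $n=n'$,
their last coordinates differ by at least $1/Y>1$.  If $n\ne n'$, a distance of
at most $1/t$ would make $m=|n-n'|$ a solution of \eqref{eq:small-box}.

Suppose that the $M$ vectors lie in a two-dimensional subspace.  Within this
subspace, the supremum-norm balls of radius $1/(2t)$ about them are disjoint and
lie in the ball of radius $1+1/(2t)$ about $0$.  Comparing areas gives
$M\le(2t+1)^2\le9t^2$.

Otherwise three of the vectors, $v_1,v_2,v_3$, are linearly independent.  The
$\Lambda$-translates of
$$
 \{x_1v_1+x_2v_2+x_3v_3:|x_i|\le1/2\}\subset[-3/2,3/2]^3
$$
cover $\R^3$, so this set contains a measurable fundamental domain $D$ for
$\Lambda$.  The translates of $D$ by our $M$ vectors are disjoint and lie in
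$[-5/2,5/2]^3$.  Comparing volumes gives $M\le125NXY$.
\end{proof}

\section{Dangerous intervals for ULC}\label{sec:dangerous}

Let $L\ge1$ be an integer, to be chosen later.  Take a power of two
$T_1\ge2/\kappa$, and put $T_{i+1}=T_i^5$.  For each $T\in\{T_1,T_2,\ldots\}$,
each integer $1\le n\le4^{-L}T^2$ and each $b\in\Z$, call the closed interval
with centre $b/n$ and radius
$$
 r_T(n)=\frac1{Tn^{3/2}\|n\xi\|}
$$
\emph{dangerous}.  We regard it as labelled by $(T,n,b)$.  A number $\zeta$ lies
in a dangerous interval with given $T$ and $n$ exactly when
\begin{equation}\label{eq:danger}
 T\sqrt n\,\|n\xi\|\,\|n\zeta\|\le1.
\end{equation}
Let $K_L$ be the set of $\zeta\in[0,1]$ lying in no dangerous interval.  Each
such $\zeta$ satisfies \eqref{eq:stronger} with $c=2^{-L}$ for every
$Q=4^{-L}T_i^2$.  Since $\sqrt{nQ}\le Q$ there, we have
\begin{equation}\label{eq:inclusion}
 \{\xi\}\times K_L\subset\cU.
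\end{equation}

Say that an interval of radius $r$ has \emph{level} $k\in\Z$ if
$2^{-k}\le r<2^{1-k}$.  From $n\le T^2$ and \eqref{eq:bad} we get
$$
 T^{-4}\le r_T(n)\le\frac1{\kappa T}\le\frac12.
$$
Thus every dangerous interval has level at least $1$.  Also, since
$1/(\kappa T_{i+1})\le T_i^{-4}/2$, all dangerous intervals of a given level
have the same $T$.  Finally, the \emph{class} of a dangerous interval is the
integer $\ell\ge L$ for which
$$
 4^{-\ell-1}T^2<n\le4^{-\ell}T^2.
$$

\begin{lemma}\label{lem:sparse}
Put $C=1000/\kappa$, and let $k\ge1$ and $\ell\ge L$.  Let $J$ be an interval of
length $2^{5\ell-k}$ that meets no dangerous interval of level at most
$k-5\ell$.  Then $J$ meets at most $C\,2^{4\ell}$ dangerous intervals of level
$k$ and class $\ell$.
\end{lemma}

\begin{proof}
We may assume that dangerous intervals of level $k$ exist; let $T$ be their
common parameter.  Let $\zeta$ be the midpoint of $J$, let $\rho=2^{5\ell-k}$ be
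its length, and set
$$
 N=4^{-\ell}T^2,\qquad X=\frac{8\cdot2^{4\ell}}{N^2\rho},\qquad
 Y=N\rho,\qquad t=4^{\ell+1}.
$$
Then $T=2^\ell\sqrt N$ and $NXY=8\cdot2^{4\ell}$.  An interval to be counted has
$N/4<n\le N$, and its radius $r$ satisfies $2^{-5\ell}\rho\le r\le\rho/2$.  Hence
$$
 \|n\xi\|=\frac1{Tn^{3/2}r}\le X,
 \qquad
 |n\zeta-b|\le n\Bigl(\frac\rho2+r\Bigr)\le Y,
$$
so $(n,b)$ satisfies \eqref{eq:big-box}.

Suppose that some $m$ satisfies \eqref{eq:small-box}.  Then $m\le4^{-L}T^2$ and
$m\rho\le Y/t$, and
$$
 T\sqrt m\,\|m\xi\|\max\{\|m\zeta\|,\,m\rho\}
 \le\frac{T\sqrt N\,XY}{t^{5/2}}
 =\frac{2^\ell NXY}{2^{5\ell+5}}=\frac14.
$$
By \eqref{eq:danger}, the first term in the maximum shows that $\zeta$ lies in a
dangerous interval of radius $r_T(m)$.  The second shows that $r_T(m)\ge\rho$,
so this interval has level at most $k-5\ell$.  This contradicts the assumption
on $J$.

Lemma~\ref{lem:box} therefore applies, and it bounds the count by
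$\max\{1000/\kappa,144\}\,2^{4\ell}=C\,2^{4\ell}$.
\end{proof}

\section{The construction on a vertical line}\label{sec:construction}

We now delete the dangerous intervals one level at a time.  To obtain the
dimension bound, we delete a hypothetical cover of $K_L$ along with them and
show that some point still survives.

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Fix $4/5<s<1$, and put $\theta=2^{s-1}$ and $\eps=(1-\theta)/10$.  Since
$2\theta^5>1$ and $C$ does not depend on $L$, we can choose $L$ so that
\begin{equation}\label{eq:L}
 C\sum_{\ell\ge L}(2\theta^5)^{-\ell}\le\eps.
\end{equation}
As $s$ may be arbitrarily close to $1$, it suffices by \eqref{eq:inclusion} to
prove that $\dimH K_L\ge s$.

Suppose not.  Then $K_L$ is covered by an at most countable family of closed
intervals whose radii $2^{-k_j}$, with integers $k_j\ge1$, satisfy
$\sum_j2^{-sk_j}\le\eps$.  At most $\eps2^{sk}$ of them have level $k$.  Call
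these intervals and their integer translates \emph{covering intervals}.

For $k\in\Z$, a \emph{$k$-cell} is an interval $[j2^{-k},(j+1)2^{-k}]$ with
$j\in\Z$.  Put $S_k=\R$ for $k\le0$.  For $k\ge1$, let $S_k$ be the union of the
$k$-cells in $S_{k-1}$ that meet no dangerous or covering interval of level $k$.
The sets $S_k$ are closed, nested and $1$-periodic.  Let $\mu_k$ be the density
of $S_k$, that is, the proportion it occupies of any interval of integer length.

We estimate the density lost at step $k\ge1$.  An interval of level $k$ meets at
most five $k$-cells.  The covering intervals therefore cost at most
$5\eps2^{sk}2^{-k}=5\eps\theta^k$.  Next fix $\ell\ge L$.  The set $S_{k-1}$ is
contained in $S_{k-5\ell}$, which is a union of $(k-5\ell)$-cells $J$.  Each
such $J$ consists of $2^{5\ell}$ cells of length $2^{-k}$ and satisfies the
hypothesis of Lemma~\ref{lem:sparse}.  So the dangerous intervals of level $k$
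and class $\ell$ remove a proportion at most $5C2^{-\ell}$ of $J$.  Adding the
losses, we obtain
\begin{equation}\label{eq:recurrence}
 \mu_k\ge\mu_{k-1}-5\eps\theta^k-5C\sum_{\ell\ge L}2^{-\ell}\mu_{k-5\ell}.
\end{equation}

We claim that $\mu_k\ge\theta\mu_{k-1}$ for all $k$.  This is clear for $k\le0$.
If $k\ge1$ and the claim holds for all smaller indices, then
$\theta^k\le\mu_{k-1}$ and $\mu_{k-5\ell}\le\theta^{-5\ell}\mu_{k-1}$.  Now
\eqref{eq:recurrence} and \eqref{eq:L} give
$$
 \mu_k\ge(1-10\eps)\mu_{k-1}=\theta\mu_{k-1},
$$
as claimed.

In particular, the nested compact sets $S_k\cap[0,1]$ are nonempty, so they have
a common point.  This point lies in no dangerous interval, and hence belongs to
$K_L$.  It also lies in no covering interval, which is a contradiction.
\end{proof}

\section{Pairs and first coordinates}\label{sec:pairs}

Jarn\'ik's theorem \cite{Jarnik} states that $\dimH\Bad_1=1$.  The only other
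result we need is the slicing inequality, which can also be found in
\cite[Chapter~7]{Falconer}.

\begin{theorem}[Marstrand, \cite{Marstrand}]\label{thm:slicing}
Let $E\subset\R^2$, let $F\subset\R$ be nonempty, and let $d>0$.  If
$\dimH\{y:(x,y)\in E\}\ge d$ for every $x\in F$, then $\dimH E\ge d+\dimH F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For any nonempty $F\subset\Bad_1$, Theorems~\ref{thm:fibre}
and~\ref{thm:slicing} give
$$
 \dimH\bigl(\cU\cap(F\times\R)\bigr)\ge1+\dimH F.
$$
Take $F=F_A^\infty$ for the first assertion and $F=\Bad_1$ for the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projection}]
By Theorem~\ref{thm:fibre}, every $\xi\in\Bad_1$ is the first coordinate of a
point of $\cU$.  No rational $\xi$ is, since $\|n\xi\|=0$ for some $n\ge1$.  Thus
$\cP=\Bad_1$ and $\cP_A=F_A^\infty$.  Finally, $\Bad_1$ is invariant under
rational translations.  For any nonempty open interval $U$, it is therefore a
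countable union of translates of $\Bad_1\cap U$, and so $\dimH(\cP\cap U)=1$.
\end{proof}

\end{document}
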